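\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

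\title[Positivity preservers in fixed dimension via interpolation]%
{Positivity preservers in fixed dimension via interpolation:
short proofs of positive definiteness and strict Schur monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We revisit a theorem of Belton, Guillot, Khare and Putinar. Take a
positive combination of $N$ powers and add a higher power whose
coefficient exceeds a sharp negative threshold. Applied entrywise, this
function sends suitable positive semidefinite $N \times N$ matrices with
distinct rows to positive definite ones.

We give a short, self-contained proof, which does not assume the threshold
theorem and needs neither Schur polynomials nor Perron--Frobenius theory.
It also shows that distinct rows suffice at the threshold itself when
$N \geq 2$.

The companion theorem, that ratios of Schur polynomials and of generalized
Vandermonde determinants are strictly increasing, is obtained directly from
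Descartes' rule of signs.
\end{abstract}

\maketitle

\section{Background and main results}

A function $f$ acts on a matrix $A = ( a_{kl} )$ entrywise, giving
$f[A] := ( f( a_{kl} ) )$. By the Schur product theorem \cite{Schur}, the
entrywise product $A \circ B$ of positive semidefinite matrices is positive
semidefinite, so power series with non-negative coefficients preserve
positivity in every dimension. Schoenberg \cite{Schoenberg} proved the
converse for continuous functions on $[-1,1]$.

A fixed dimension admits more preservers. FitzGerald and Horn \cite{FH}
found all the real powers among them. Polynomial preservers with a negative
coefficient, and the sharp bound for that coefficient, were found by
Belton, Guillot, Khare and Putinar \cite{BGKP1} for consecutive exponents
and by Khare and Tao \cite{KT} in general. The sequel \cite{BGKP2} has two
main theorems, and our purpose is to give simpler proofs of both.

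\subsection{Distinct rows give positive definite matrices}

For $I \subseteq \C$, we write $\cP_N( I )$ for the positive semidefinite
$N \times N$ matrices with entries in $I$, and $\cP_N^1( I )$ for those of
rank at most one. The inequality $A \geq B$ means that
$A - B \in \cP_N( \C )$. Throughout, $0^0 := 1$.

\begin{definition}\label{Dsetup}
Fix an integer $N \geq 1$, real exponents $n_0 < \cdots < n_{N-1} < M$,
positive numbers $\rho$, $c_0$, \ldots, $c_{N-1}$ and a real number $c'$.
Put
\[
h( z ) := \sum_{j=0}^{N-1} c_j z^{n_j}, \qquad f( z ) := h( z ) + c' z^M,
\]
and
\begin{equation}\label{EC}
\ell_j := \prod_{k \neq j} \frac{M - n_k}{n_j - n_k}, \qquad
\cC := \sum_{j=0}^{N-1} \frac{\ell_j^2 \, \rho^{M - n_j}}{c_j}.
\end{equation}
A matrix $A$ is called \emph{admissible} in each of the following cases.
\begin{enumerate}
\item $A \in \cP_N^1\bigl( ( 0, \rho ] \bigr)$.
\item $A \in \cP_N^1\bigl( [ 0, \rho ] \bigr)$ and $n_0 \geq 0$.
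\item $A \in \cP_N\bigl( [ 0, \rho ] \bigr)$, $n_0 \geq 0$ and all the
exponents lie in $\Z_+ \cup [ N - 2, \infty )$.
\item $A \in \cP_N\bigl( \overline{D}( 0, \rho ) \bigr)$, all the exponents
lie in $\Z_+$ and $n_j = n_0 + j$ for every $j$.
\end{enumerate}
\end{definition}

These cases include the four kinds of test set in
\cite[Definition~1.1]{BGKP2}, where (3) is restricted to
$\Z_+ \cup [ N - 1, \infty )$. The constant $\cC$ is the one used there:
the quotient of Vandermonde determinants in its definition cancels down to
$| \ell_j |$. The threshold theorem of \cite{BGKP1,KT} says that $f$
preserves positivity on such a test set exactly when $c' \geq -\cC^{-1}$.
We do not use it. Our standing condition for definiteness is
\begin{equation}\label{Ehyp}
c' > -\cC^{-1}, \qquad \text{or} \qquad
c' = -\cC^{-1} \ \text{ and } \ N \geq 2.
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{Ehyp}. Let $A$ be an admissible matrix with pairwise distinct
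rows, none of which is zero unless $n_0 = 0$. Then $f[A]$ is positive
definite.
\end{theorem}

The case $c' > -\cC^{-1}$ contains the main result
\cite[Theorem~1.3]{BGKP2}.\footnote{The minus sign is missing from that
statement, but is present in its extended forms
\cite[Theorems~2.2 and~2.8]{BGKP2}. Those forms are recovered in
Section~\ref{SSextended}.}
For $c' = -\cC^{-1}$, the conclusion is obtained in \cite{BGKP2} under the
stronger assumption that some row of $A$ has distinct entries.

The proof in \cite{BGKP2} starts from the threshold theorem, which in turn
rests on a Cauchy--Binet expansion, estimates for Schur polynomials and
their ratios, and an induction on $N$. It then constructs a rank-one
minorant of $A$ with distinct rows, using Perron--Frobenius theory in the
real case, and applies the Loewner monotonicity of entrywise powers. The
boundary value of $c'$ needs further arguments. Recently, Bouthat and
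Guillot \cite{BG} recovered the threshold for entries in $( 0, \rho )$ from
their characterization of all preservers on that interval. They handle
rank-one matrices with the operator $t \, d/dt$ and Karlin's differential
criterion for positive kernels.

Of these ingredients we keep the induction on $N$, which goes back to
\cite{FH} and was adapted to $f$ in \cite{BGKP1,KT}, and the operator
$t \, d/dt$. Two observations replace the rest.
\begin{itemize}
\item[(i)] When $t^M$ is interpolated by the powers $t^{n_j}$ at $N$
positive nodes, Rolle's theorem shows that the $j$th coefficient is
$\ell_j \xi_j^{M - n_j}$ for an intermediate point $\xi_j$. The constant
$\cC$ then comes from the Cauchy--Schwarz inequality.
\item[(ii)] The rank-one minorant may depend on the test vector $\bx$. To
show that $\bx^* f[A] \bx > 0$, one well-chosen column of $A$ is enough,
and the induction already gives the comparison with that column.
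\end{itemize}
The way Rolle's theorem is used in (i) is classical; compare P\'olya's
mean-value theorem \cite{Polya}. The column in (ii) is selected by
maximizing a diagonal entry, a device used for integer powers in the proof
of \cite[Theorem~5.1]{BGKP-pmp}.

\subsection{Schur function ratios are strictly increasing}

Let $( 0, \infty )^N_{\neq}$ be the set of positive $N$-tuples with
distinct entries. For $\bu$ in this set and a real tuple
$\bm = ( m_0 < \cdots < m_{N-1} )$, put
\[
s_\bm( \bu ) := \frac{\det( u_i^{m_{j-1}} )_{i,j=1}^N}%
{\prod_{k < l} ( u_l - u_k )}.
\]
This is a symmetric function. When $\bm \in \Z_+^N$ it is a Schur
polynomial, and so is defined for every $\bu$.

\begin{theorem}[{\cite[Theorem~1.5]{BGKP2}}]\label{T2}
Let $\bm \neq \bn$ be strictly increasing real $N$-tuples with
$m_j \leq n_j$ for all $j$. Then $s_\bn / s_\bm$ is strictly increasing in
each coordinate on $( 0, \infty )^N_{\neq}$. If $\bm$, $\bn \in \Z_+^N$,
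the same is true on $( 0, \infty )^N$.
\end{theorem}

In \cite{BGKP2}, strictness is deduced from weak monotonicity. The latter
was proved in \cite{KT} from a Schur-positivity theorem of Lam, Postnikov
and Pylyavskyy \cite{LPP}, and again from inequalities for totally positive
matrices; it also follows from Chebyshev blossoming \cite{AM}. We obtain
the strict statement directly by counting zeros, in the classical manner of
the theory of Chebyshev systems.

\subsection*{Organisation of the paper}

Section~\ref{Spd} proves Theorem~\ref{T1} and deduces its extended forms.
Section~\ref{Smono} proves Theorem~\ref{T2}. The two sections are logically
independent. A list of symbols precedes the references.

\section{Interpolation and positive definiteness}\label{Spd}

Fix one of the cases of Definition~\ref{Dsetup} and set $r := \sqrt{\rho}$.
Let $\Omega$ be the interval $[ 0, r ]$ in cases (1)--(3) and the disc
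$\overline{D}( 0, r )$ in case (4), with the origin removed unless
$n_0 = 0$. For real $\alpha$, let
\[
( E_\alpha F )( t ) := t F'( t ) - \alpha F( t ), \qquad \text{so that}
\qquad E_\alpha t^\gamma = ( \gamma - \alpha ) t^\gamma.
\]
On $( 0, \infty )$ we have $E_\alpha F = t^{\alpha + 1} ( t^{-\alpha} F )'$.
By Rolle's theorem, $E_\alpha F$ therefore vanishes somewhere strictly
between any two positive zeros of a smooth real function $F$.

\subsection{Matrices of rank one}

\begin{lemma}\label{Linterp}
Let $z_1$, \ldots, $z_N \in \Omega$ be distinct. The matrix $( z_i^{n_j} )$
is invertible, and the unique function
$p( z ) = \sum_{j=0}^{N-1} b_j z^{n_j}$ that agrees with $z^M$ at these
nodes satisfies
\begin{equation}\label{Ebound}
| b_j | \leq | \ell_j | \, r^{M - n_j} \qquad ( 0 \leq j \leq N - 1 ).
\end{equation}
If $N \geq 2$, the inequality is strict for $j = N - 1$.
\end{lemma}

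\begin{proof}
\emph{Cases (1)--(3).} Suppose that
$F( t ) = \beta t^M - \sum_k b_k t^{n_k}$ has real coefficients and
vanishes at the nodes, and assume first that these are positive. Fix $j$
and apply to $F$ the $N - 1$ operators $E_{n_k}$ with $k \neq j$. Each step
loses at most one zero, so the resulting function
\[
\beta t^M \prod_{k \neq j} ( M - n_k )
- b_j t^{n_j} \prod_{k \neq j} ( n_j - n_k )
\]
has a zero $\xi_j \in ( 0, r ]$, with $\xi_j < r$ if $N \geq 2$. That is,
\begin{equation}\label{Emvt}
b_j = \beta \, \ell_j \, \xi_j^{M - n_j}.
\end{equation}
If $0$ is a node, then $n_0 = 0$ and $b_0 = -F( 0 ) = 0$, so \eqref{Emvt}
holds for $j = 0$ with $\xi_0 = 0$. For $j \geq 1$ we argue as before,
applying $E_0$ first; Rolle's theorem still applies because $F$ is
continuous at $0$. Now $\beta = 0$ gives invertibility and $\beta = 1$
gives the bounds.

\emph{Case (4).} Dividing by $z^{n_0}$ changes neither $\ell_j$ nor
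$M - n_j$, so we may assume that $n_j = j$. The matrix is then a
Vandermonde matrix, and
\[
z^M = W( z ) Q( z ) + p( z ), \qquad \text{where }
W( z ) := \prod_{i=1}^N ( z - z_i ).
\]
The quotient $Q$ is the polynomial part of
$z^{M-N} \prod_i ( 1 - z_i / z )^{-1}$, so it is the sum of all
$\binom{M}{N}$ monomials of degree $M - N$ in $z$, $z_1$, \ldots, $z_N$.
The polynomial $M p - z p' = E_M( W Q )$ has degree less than $N$ and takes
the value $z_i W'( z_i ) Q( z_i )$ at $z_i$. By Lagrange's interpolation
formula,
\begin{equation}\label{Elagrange}
\sum_{j=0}^{N-1} ( M - j ) b_j z^j
= \sum_{i=1}^N z_i Q( z_i ) \prod_{k \neq i} ( z - z_k ).
\end{equation}
Thus $( M - j ) b_j$ is, up to sign, a sum of monomials of degree $M - j$
in the nodes. Their number, counting repetitions, is
\[
N \binom{M}{N} \binom{N-1}{j}
= \frac{M ( M - 1 ) \cdots ( M - N + 1 )}{j! \, ( N - 1 - j )!}
= ( M - j ) | \ell_j |,
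\]
which gives \eqref{Ebound}. For $j = N - 1 \geq 1$, the monomials include
$z_1 \cdot z_1^{M-N}$ and $z_2 \cdot z_1^{M-N}$. Equality in
\eqref{Ebound} would make these equal and non-zero, whereas
$z_1 \neq z_2$.
\end{proof}

By Cramer's rule, the $b_j$ are, up to sign, the determinant ratios
estimated in \cite{BGKP1,KT,BGKP2}. The bound \eqref{Ebound} is therefore
known, and the saving lies in its proof. Likewise, the number $\kappa$ in
the next proof is the rank-one Rayleigh quotient of \cite{BGKP1,KT}.

\begin{lemma}\label{Lrankone}
Let $\bu \in \Omega^N$, with zero entries also allowed if $n_0 > 0$.
\begin{enumerate}
\item If $c' \geq -\cC^{-1}$, then $f[ \bu \bu^* ] \geq 0$.
\item Assume \eqref{Ehyp}. If $u_i \in \Omega$ and $\bx \in \C^N$ satisfies
$\sum_{k : u_k = u_i} x_k \neq 0$, then $\bx^* f[ \bu \bu^* ] \bx > 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{Linterp} to $N$ distinct nodes that include every entry of
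$\bu$ lying in~$\Omega$. At any other entry all the powers vanish, so
$u_k^M = \sum_j b_j u_k^{n_j}$ for every $k$. For $\bx \in \C^N$, set
\[
y_\alpha := \sum_{k=1}^N \overline{x_k} \, u_k^\alpha, \qquad
H := \sum_{j=0}^{N-1} c_j | y_{n_j} |^2, \qquad
\kappa := \sum_{j=0}^{N-1} \frac{| b_j |^2}{c_j}.
\]
Then $y_M = \sum_j b_j y_{n_j}$, so $| y_M |^2 \leq \kappa H$ by the
Cauchy--Schwarz inequality, and
\[
\bx^* f[ \bu \bu^* ] \bx = H + c' | y_M |^2
\geq \min\{ 1, 1 + c' \kappa \} \, H.
\]
By Lemma~\ref{Linterp} we have $\kappa \leq \cC$, strictly if $N \geq 2$.
Hence the minimum is non-negative in (1) and positive in (2).

It remains to see that $H > 0$ in (2). By invertibility, some combination
$\sum_j d_j z^{n_j}$ equals $1$ at $u_i$ and $0$ at the other nodes. Then
$\sum_j d_j y_{n_j} = \sum_{k : u_k = u_i} \overline{x_k} \neq 0$, so some
$y_{n_j}$ is non-zero.
\end{proof}

\subsection{Comparison with a single column}

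For $A \in \cP_N\bigl( \overline{D}( 0, \rho ) \bigr)$ and an index $i$
with $a_{ii} > 0$, consider the normalized column
\begin{equation}\label{Ecolumn}
\bu := A \be_i / \sqrt{a_{ii}}.
\end{equation}
The Cauchy--Schwarz inequality
$| \bx^* A \be_i |^2 \leq a_{ii} \, \bx^* A \bx$ says that
$A \geq \bu \bu^*$. In particular, $| u_k | \leq r$ for all $k$. The next
lemma is the argument of FitzGerald and Horn \cite{FH}, which also
underlies the extension principle of \cite{KT} and the boundary case in
\cite{BGKP2}.

\begin{lemma}\label{LFH}
Let $N \geq 2$. Suppose that $I = ( 0, \rho ]$ and $F$ is real and smooth,
or that $I = \overline{D}( 0, \rho )$ and $F$ is a real polynomial. If $F'$
preserves positivity on $\cP_{N-1}( I )$, then $F[A] \geq F[ \bu \bu^* ]$
for all $A \in \cP_N( I )$ and $\bu$ as in \eqref{Ecolumn}.
\end{lemma}

\begin{proof}
The matrices $A_t := t A + ( 1 - t ) \bu \bu^*$ lie in $\cP_N( I )$ for
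$t \in [ 0, 1 ]$, and
\[
F[A] - F[ \bu \bu^* ] = \int_0^1 ( A - \bu \bu^* ) \circ F'[ A_t ] \, dt.
\]
The $i$th row and column of $A - \bu \bu^*$ vanish. Once they are deleted,
the integrand is the entrywise product of two positive semidefinite
matrices, so the Schur product theorem applies.
\end{proof}

Induction on $N$ now gives the fact, from \cite{FH}, that
\begin{equation}\label{Epowers}
t^\alpha \text{ preserves positivity on }
\cP_N\bigl( ( 0, \rho ] \bigr) \text{ if }
\alpha \in \Z_+ \cup [ N - 2, \infty ).
\end{equation}
Indeed, this is trivial if $N = 1$ or $\alpha = 0$. Otherwise
$\alpha > 0$ and $\alpha - 1 \in \Z_+ \cup [ N - 3, \infty )$, so the lemma
gives $( a_{kl}^\alpha ) \geq ( u_k^\alpha u_l^\alpha ) \geq 0$.

\begin{proposition}\label{Pcolumn}
Let $c' \geq -\cC^{-1}$ and let $A$ be admissible. Then $f[A] \geq 0$, and
$f[A] \geq f[ \bu \bu^* ]$ for every $\bu$ as in \eqref{Ecolumn}.
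\end{proposition}

\begin{proof}
By Lemma~\ref{Lrankone}(1), which also covers $A = 0$, the first claim
follows from the second. We use induction on $N$. If $A$ has rank one, then
$A = \bu \bu^*$. We may thus assume that $N \geq 2$ and that we are in case
(3) or (4). Take $I = ( 0, \rho ]$ or $I = \overline{D}( 0, \rho )$,
respectively. It suffices to treat $A \in \cP_N( I )$: in case (3), replace
$A$ with $( 1 - \delta ) A + \delta \rho \mathbf{1}_{N \times N}$ and let
$\delta \to 0^+$.

By Lemma~\ref{LFH}, we need only show that $f'$ preserves positivity on
$\cP_{N-1}( I )$. The derivative of $c_0 z^{n_0}$ does so: it is either
zero or covered by \eqref{Epowers} or the Schur product theorem. The rest
of $f'$ is
\[
\widetilde{f}( z ) := \sum_{j=1}^{N-1} n_j c_j z^{n_j - 1} + M c' z^{M-1}.
\]
This has the form in Definition~\ref{Dsetup} with $N - 1$ in place of $N$,
and every matrix in $\cP_{N-1}( I )$ is admissible for it. (The case is
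unchanged, except that (3) becomes (1) when $N = 2$.) Its constant
$\widetilde{\cC}$ satisfies
\[
M \widetilde{\cC} = \sum_{j=1}^{N-1} \frac{M}{n_j}
\Bigl( \frac{n_j - n_0}{M - n_0} \Bigr)^2 \,
\frac{\ell_j^2 \, \rho^{M - n_j}}{c_j} \leq \cC,
\qquad \text{since} \quad
0 < \frac{n_j - n_0}{M - n_0} \leq \frac{n_j}{M} < 1.
\]
Hence $M c' \geq -\widetilde{\cC}^{-1}$, and the induction hypothesis
applies to $\widetilde{f}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\bx \in \C^N$ be non-zero, let $S := \{ k : x_k \neq 0 \}$, and choose
$i \in S$ with $a_{ii}$ as large as possible. We claim that
\begin{equation}\label{Epivot}
a_{ki} \neq a_{ii} \qquad \text{for all } k \in S \setminus \{ i \}.
\end{equation}
If this fails for $k$, then
$( \be_k - \be_i )^* A ( \be_k - \be_i ) = a_{kk} - a_{ii} \leq 0$. As
$A \geq 0$, it follows that $A \be_k = A \be_i$, so rows $k$ and $i$ are
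equal, a contradiction.

Suppose $a_{ii} > 0$ and take $\bu$ as in \eqref{Ecolumn}. Then
$u_i = \sqrt{a_{ii}} \in \Omega$, and
$\sum_{k : u_k = u_i} x_k = x_i \neq 0$ by \eqref{Epivot}.
Proposition~\ref{Pcolumn} and Lemma~\ref{Lrankone}(2) give
\[
\bx^* f[A] \bx \geq \bx^* f[ \bu \bu^* ] \bx > 0.
\]
If instead $a_{ii} = 0$, then row and column $i$ vanish. Thus $n_0 = 0$,
and $S = \{ i \}$ by \eqref{Epivot}, so
$\bx^* f[A] \bx = c_0 | x_i |^2 > 0$.
\end{proof}

\subsection{Extended forms of the theorem}\label{SSextended}

The further assertions of \cite[Theorems~2.2 and~2.8]{BGKP2}, and the rank
formulas of \cite[Section~3]{BGKP2}, follow quickly.

\begin{corollary}\label{Crank}
Assume \eqref{Ehyp} and let $A$ be admissible.
\begin{enumerate}
\item The rank of $f[A]$ is the number of different rows of $A$, where a
zero row is counted only if $n_0 = 0$.
\item If $n_0 = 0$ or $A$ has no zero row, these conditions are equivalent:
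\begin{enumerate}
\item $A \geq \bu \bu^*$ for some $\bu$ with distinct entries, non-negative
in cases (1)--(3), which has a zero entry exactly when $A$ has a zero row;
\item the rows of $A$ are distinct;
\item $h[A]$ is positive definite;
\item $f[A]$ is positive definite.
\end{enumerate}
\end{enumerate}
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{T1} uses the hypothesis on rows only for indices
in $S$. Choosing one index for each row counted in (1) therefore gives a
positive definite principal submatrix of $f[A]$. Every other row of $f[A]$
repeats a chosen row or is zero. This proves (1). Since $c' = 0$ is
allowed, it also shows that (b), (c) and (d) are equivalent.

If $A \geq \bu \bu^*$ and rows $k$ and $l$ agree, then testing on
$\be_k - \be_l$ gives $u_k = u_l$. So (a) implies (b). Conversely, assume
(b). If $A = 0$, then $N = 1$ and we take $\bu = 0$. Otherwise, by avoiding
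finitely many proper subspaces of $\R^N$, choose
$\bv \in ( 0, \infty )^N$ such that the entries of $A \bv$ are distinct and
vanish only at a zero row. Then $\bu := A \bv / \sqrt{\bv^* A \bv}$
satisfies (a), by the Cauchy--Schwarz inequality.
\end{proof}

\begin{remark}
Let $g( z ) := h( z ) - \cC^{-1} z^M$ and $N \geq 2$. If some row of $A$
has distinct entries, then the rows of $A$ are distinct, and that row
contains a zero whenever $A$ has a zero row. So Theorem~\ref{T1} includes
the boundary statements of \cite{BGKP2}. By Corollary~\ref{Crank}(1),
$g[A] = 0$ exactly when $A = 0$ and $n_0 > 0$. For $N = 1$, both matters
are settled by the formula
$g( a ) = c_0 a^{n_0} ( 1 - ( a / \rho )^{M - n_0} )$; its zero at
$a = \rho$ explains the restriction in \eqref{Ehyp}.

Moreover, when $N \geq 2$ the matrices $0 \leq g[A] \leq h[A]$ have equal
rank, hence equal kernels, so $g[A] \geq \epsilon h[A]$ for some
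$\epsilon = \epsilon( A ) > 0$. Thus
$( a_{kl}^M ) \leq ( 1 - \epsilon ) \, \cC \, h[A]$, and no single
admissible matrix attains the constant $\cC$. This answers
\cite[Question~4.4]{BGKP2}.
\end{remark}

\section{Strict monotonicity from the rule of signs}\label{Smono}

We use Descartes' rule of signs for real exponents
\cite[Part~V, Chapter~1]{PS}: a non-zero real combination of powers has at
most as many positive zeros, counted with multiplicity, as there are sign
changes in its coefficients, ordered by exponent. (The usual proof is an
induction. For $\alpha$ strictly between the exponents at a sign change,
$t \, d/dt - \alpha$ removes exactly one sign change and at most one zero.)
We need only the following consequence.
\begin{itemize}
\item[(D)] If a non-zero real combination of $k + 1$ powers has $k$
positive zeros, counted with multiplicity, then it has no more, and its
coefficients are non-zero and alternate in sign.
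\end{itemize}

Fix $\bw \in ( 0, \infty )^{N-1}$, with repeated entries allowed, and put
$W( t ) := \prod_{i=1}^{N-1} ( t - w_i )$. Given a real tuple
$\bm = ( m_0 < \cdots < m_{N-1} )$, consider the real combinations of the
powers $t^{m_j}$ that vanish at each $w_i$ to at least the same order as
$W$. There are $N - 1$ linear conditions, so a non-zero solution exists. By
(D), every non-zero solution involves $t^{m_{N-1}}$. The solutions are
therefore the multiples of a single function $P_\bm$ with leading
coefficient~$1$. Again by (D), the coefficient of $t^{m_j}$ in $P_\bm$ has
sign $( -1 )^{N-1-j}$, and $P_\bm / W$ extends to an analytic function on
$( 0, \infty )$ with no zeros. This extension is positive, as it is so for
large $t$.

\begin{lemma}\label{Lmono}
For $\bm$ and $\bn$ as in Theorem~\ref{T2}, the positive analytic function
$\varphi := P_\bn / P_\bm$ is strictly increasing on $( 0, \infty )$.
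\end{lemma}

\begin{proof}
Change the entries of $\bm$ into those of $\bn$ one at a time, starting
with the last. Every intermediate tuple is strictly increasing, and
$\varphi$ is the product of the successive ratios. So we may assume that
$\bm$ and $\bn$ differ only in position $j$.

Fix $\tau > 0$ and consider
\[
F := P_\bn - \varphi( \tau ) P_\bm
= \bigl( \varphi - \varphi( \tau ) \bigr) P_\bm.
\]
This is a combination of $N + 1$ powers, in which the coefficient of
$t^{n_j}$ comes from $P_\bn$ alone and has sign $( -1 )^{N-1-j}$. It has
the $N$ zeros $w_1$, \ldots, $w_{N-1}$, $\tau$, counted with multiplicity.
By (D) it has no more, so $\varphi - \varphi( \tau )$ does not vanish on
$( \tau, \infty )$. Also by (D), its coefficients alternate. Exactly
$N - 1 - j$ of its exponents exceed $n_j$, so its leading coefficient is
positive. Hence $\varphi( t ) > \varphi( \tau )$ for large $t$, and
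therefore for all $t > \tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Write $\bu = ( \bw, t )$, let $\bm^{(j)}$ be $\bm$ with $m_j$ deleted, and
set $s_\emptyset := 1$. Expanding the determinant along its last row, as in
\cite{BGKP2}, gives
\[
s_\bm( \bw, t ) \, W( t )
= \sum_{j=0}^{N-1} ( -1 )^{N-1-j} s_{\bm^{(j)}}( \bw ) \, t^{m_j}
\]
on $( 0, \infty )^N_{\neq}$. When $\bm \in \Z_+^N$, this is a polynomial
identity and holds everywhere. If the $w_i$ are distinct, the right-hand
side vanishes at each of them, being a multiple of a determinant with two
equal rows. In the polynomial case it is divisible by $W$ for every $\bw$.
In both situations it is thus a multiple of $P_\bm$, and comparing leading
coefficients gives
\[
s_\bm( \bw, t ) = s_{\bm^{(N-1)}}( \bw ) \, ( P_\bm / W )( t ).
\]
By induction on $N$, it follows that $s_\bm > 0$ on the domain in question.
Consequently $t \mapsto s_\bn( \bw, t ) / s_\bm( \bw, t )$ is a positive
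multiple of $P_\bn / P_\bm$. Lemma~\ref{Lmono} and symmetry finish the
proof.
\end{proof}

\begin{remark}
The supplements in \cite[Theorems~2.9 and~2.11]{BGKP2} follow by limits,
much as they do there. First, once sorted into decreasing order, any
$\bu \in ( 0, r ]^N$ with distinct entries is dominated by
$r ( 1, q, \ldots, q^{N-1} )$ for $q < 1$ close to $1$. At that point both
determinants are Vandermonde determinants, and letting $q \to 1$ gives
\[
\frac{s_\bn( \bu )}{s_\bm( \bu )} \leq
r^{\sum_j ( n_j - m_j )} \prod_{k < l} \frac{n_l - n_k}{m_l - m_k}.
\]
Second, if $m_0 = 0$, then
$s_\bm( 0, \bw ) = s_{( m_1 - 1, \ldots, m_{N-1} - 1 )}( \bw )$. Suppose
$m_j = n_j = j$ for all $j < k$. Setting up to $k$ coordinates equal to
zero then leaves a ratio of the same kind in the other variables, to which
Theorem~\ref{T2} applies. A strictly increasing function remains so when
extended continuously to an endpoint. Hence strict monotonicity and the
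bound persist when at most $k$ coordinates vanish, the coordinates being
kept distinct if the exponents are not all integers.
\end{remark}

\subsection*{List of symbols}

\begin{itemize}
\item $\Z_+$: the non-negative integers.
\item $\overline{D}( 0, \rho )$: the set $\{ z \in \C : | z | \leq \rho \}$.
\item $\be_i$ and $\mathbf{1}_{N \times N}$: the $i$th standard basis
vector and the all-ones matrix.
\item $\cP_N( I )$ and $\cP_N^1( I )$: the positive semidefinite matrices
with entries in $I$, and those of rank at most one.
\item $f$, $h$, $\ell_j$ and $\cC$: see Definition~\ref{Dsetup}.
\item $r$, $\Omega$ and $E_\alpha$: see the start of Section~\ref{Spd}.
\item $s_\bm$: the Schur function with exponents $\bm$.
\item $P_\bm$: the combination of the powers $t^{m_j}$ with leading
coefficient $1$ and zeros $\bw$.
\end{itemize}

\end{document}
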